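# Sharp Aubin inequalities of arbitrary order on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Yan and Ye recently found both optimal constants in Aubin's improved Sobolev inequality on $\mathbb S^n$. We prove the analogous inequality for the conformal operator of order $2s$, for all $0<s\le1$ when $n\ge10$ and for all $s>0$ when $n\ge 2s+100$. We obtain it in a stronger form, new also for $s=1$, in which the barycenter condition is imposed on a potential and the function is arbitrary. We show that an $L^2$ lower-order term is impossible when $2<s<n/2-2$. In every dimension $n\geq3$ we also add a remainder of optimal order to the Wei–Yan–Ye inequality.

## 1. Introduction

All functions are real. Norms and scalar products refer to the uniform probability measure $\sigma$ on $\mathbb S^n$. A finite measure $\mu$, or its density, is *balanced* if $\int\xi\,d\mu=0$.

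For $|s|<n/2$, let $P_{2s}$ act on spherical harmonics of degree $k$ as multiplication by
$$\lambda_k(s)=\prod_{j=0}^{k-1}\frac{j+n/2+s}{j+n/2-s}.$$
Thus $P_0=1$, $P_2=1-\frac{4}{n(n-2)}\Delta$, and $P_4$ is the normalized Paneitz operator. Put $E_s(u)=\langle u,P_{2s}u\rangle$ and $I_s(f)=\langle f,P_{2s}^{-1}f\rangle$. For $0<s<n/2$ put
$$\theta=\frac{2s}n,\qquad \alpha=2^{-\theta},\qquad p=\frac2{1-\theta},\qquad q=\frac2{1+\theta}.$$
The sharp Sobolev and Hardy–Littlewood–Sobolev inequalities [L, B] read
$$\|u\|_p^2\le E_s(u),\qquad I_s(f)\le\|f\|_q^2.\tag{1.1}$$

### Previous results

Let $s=1$ and let $|u|^p$ be balanced. Aubin [A] proved $\|u\|_p^2\le(\alpha+\varepsilon)E_1(u)+C_\varepsilon\|u\|_2^2$; see also [HW]. Frank, Jin, Wang and Xiong [FJWX], and independently Zhou and Zou [ZZ], removed the $\varepsilon$. The best known result is that of Wei, Yan and Ye [WYY]: for $n\ge3$,
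$$\|u\|_p^2\le\alpha E_1(u)+(1-\alpha)\|u\|_2^2,\tag{1.2}$$
with equality only for constants.

At the exponential endpoint $s=n/2$, the sharp inequality is due to Gui and Moradifam [GM] for $n=2$ and to Gui, Li, Wei and Ye [GLWY] for $n\geq 3$. For the other orders, the results I know of lose an $\varepsilon$ in the leading constant, as in the fractional Aubin inequality of Jin, Li and Xiong [JLX].

### New results

In Theorems A and B, $V\in L^{1/\theta}$ is nonnegative, $V^{1/\theta}$ is balanced, and $\phi\in H^s$ is **arbitrary**.

**Theorem A.** *Let $0<s\le1$ and $n\ge10$. Then*
$$\int V\phi^2\,d\sigma\le\|V\|_{1/\theta}\big(\alpha E_s(\phi)+(1-\alpha)\|\phi\|_2^2\big).\tag{1.3}$$
*In particular, if $|u|^p$ is balanced, then*
$$\|u\|_p^2\le\alpha E_s(u)+(1-\alpha)\|u\|_2^2.\tag{1.4}$$

**Theorem B.** *Let $s>0$ and $n\ge2s+100$. Define $A$ by $\alpha A^{-1}=P_{2s}^{-1}-(1-\alpha)P_{2s+2}^{-1}$. Then*
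$$\int V\phi^2\,d\sigma\le\|V\|_{1/\theta}\langle\phi,A\phi\rangle\le\|V\|_{1/\theta}\big(\alpha E_s(\phi)+(1-\alpha)E_{s-1}(\phi)\big).\tag{1.5}$$
*In particular, if $|u|^p$ and $|f|^q$ are balanced, then*
$$\|u\|_p^2\le\alpha E_s(u)+(1-\alpha)E_{s-1}(u),\tag{1.6}$$
$$I_s(f)\le\alpha\|f\|_q^2+(1-\alpha)I_{s+1}(f).\tag{1.7}$$

*For nonzero $V$ and $\phi$, equality holds in (1.3), or in the first inequality of (1.5), exactly when both are constant.*

Inequalities (1.4) and (1.6) follow by taking $V=|u|^{p-2}$ and $\phi=u$. For $s=1$ both reduce to (1.2). Inequality (1.7) follows by taking $V=|f|^{2-q}$ and $\phi=A^{-1}f$, since $\langle f,\phi\rangle^2\le\int|f|^q\int V\phi^2$.

The constants are optimal, and the lower-order term has to change for higher orders.

**Proposition 1.** *In (1.4) and (1.6), the coefficient $\alpha$ cannot be decreased, whatever the second coefficient is. Given $\alpha$, the coefficient $1-\alpha$ cannot be decreased. Moreover, even with $1-\alpha$ replaced by an arbitrary constant, (1.3) is false for $1<s<n/2-1$ and (1.4) is false for $2<s<n/2-2$.*

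The last result strengthens (1.2) in every dimension.

**Theorem C.** *Let $s=1$ and $n\ge3$. There is $c_n>0$ such that, whenever $|u|^p$ is balanced,*
$$\alpha E_1(u)+(1-\alpha)\|u\|_2^2-\|u\|_p^2\ge c_n\min\{\|u\|_2^2,\|\nabla u\|_2^2\}.$$

Both orders are optimal. The left side is always $O(\|\nabla u\|_2^2)$, and it is $O(\|u\|_2^2)$ along the antipodal two-bubble family of [WYY, §1].

I do not claim that the thresholds $10$ and $100$ are optimal, and Theorems A and B are not proved here below them. Their proofs do not use (1.2). The proof of Theorem C does use [WYY].

### Method

We maximize over $V$ and $\phi$ separately. This gives a free parameter in the second variation, and no regularity theory is needed. Varying by coordinate functions is an idea of Frank and Lieb [FL]. The conformal correction of these variations and the splitting of affine functions into positive and negative parts are adapted from [WYY].

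## 2. The extremal problem

Write $D=1-\xi\cdot\xi'$, and let a prime denote evaluation at $\xi'$. The operator $P_{2s}^{-1}$ has the kernel $G_s=c_sD^{s-n/2}$, normalized by $\int G_s\,d\sigma=1$ (see [B, FL]). Since $\int DG_s\,d\sigma=1-1/\lambda_1(s)$,
$$DG_s=\frac{4s}{n+2s}G_{s+1}=q\theta\,G_{s+1}\qquad(s+1<n/2).\tag{2.1}$$

Let $\mathcal M$ be the set of balanced probability measures. If $\rho\sigma$ is the absolutely continuous part of $\mu\in\mathcal M$, put $V_\mu=\rho^\theta$. For a unit vector $e$, write $x=e\cdot\xi$.

**Lemma 2.** *Let $\mu\in\mathcal M$, let $\psi\ge0$, and suppose $\nu=V_\mu\psi^2\sigma$ is a probability measure. Put $f=V_\mu\psi$. Then*
$$I_s(xf)\le\alpha\Big(\big(1-\tfrac\theta2\big)\int x^2d\nu+\tfrac\theta2\int x^2d\mu\Big).\tag{2.2}$$

*Proof.* Let $m=\int x^2d\mu$. As $\mu$ is balanced, $\int x_\pm d\mu\le\sqrt m/2$. Positivity of $G_s$, (1.1) and Hölder's inequality give
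$$I_s(xf)\le\sum_\pm\|x_\pm f\|_q^2\le\sum_\pm\Big(\int x_\pm d\mu\Big)^\theta\int x_\pm^{2-\theta}d\nu\le\alpha\int m^{\theta/2}|x|^{2-\theta}d\nu .$$
Young's inequality finishes the proof. ∎

Summing (2.2) over an orthonormal basis and using homogeneity, we get, without the normalization of $\nu$,
$$I_s(f)\le\alpha\int V_\mu\psi^2+\iint ff'DG_s.\tag{2.3}$$

For Theorem A set $A=\alpha P_{2s}+1-\alpha$. For Theorem B let $A$ be as in its statement. In both cases the eigenvalues $A_k$ are positive, $A_0=1$, and $A_k/\lambda_k(s)\to\alpha$. Define
$$\Lambda=\sup\Big\{\frac{\int V_\mu\phi^2}{\langle\phi,A\phi\rangle}:\ \mu\in\mathcal M,\ 0\ne\phi\in H^s\Big\}\in[1,\infty).$$

**Lemma 3.** *The supremum is attained.*

*Proof.* If $\Lambda=1$, take $(\sigma,1)$. Otherwise take a maximizing sequence with $\langle\phi_j,A\phi_j\rangle=1$, and put $V_j=V_{\mu_j}$. We may assume $\mu_j\rightharpoonup\mu\in\mathcal M$, $V_j\rightharpoonup V$ in $L^{1/\theta}$, and $\phi_j\rightharpoonup\phi$ in $H^s$. Weak lower semicontinuity gives $V^{1/\theta}\sigma\le\mu$, so $V\le V_\mu$.

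Let $w_j=\phi_j-\phi$ and $t_j=\int V_jw_j^2$. The $w_j$ are bounded in $L^p$ and tend to $0$ in $L^{p/2}$. Truncating $\phi$ shows that $\phi w_j\to0$ in $L^{p/2}$ as well. Hence
$$\Lambda=\int V\phi^2+t_j+o(1).$$

The functions $f_j=V_j|w_j|$ are bounded in $L^q$ and tend to $0$ in $L^1$. Since $DG_s\le\delta G_s+C_\delta$ for every $\delta>0$, (2.3) gives $I_s(f_j)\le\alpha t_j+o(1)$. Also $t_j^2\le I_s(f_j)E_s(w_j)$ by Cauchy–Schwarz. Therefore
$$t_j\le\alpha E_s(w_j)+o(1)=1-\langle\phi,A\phi\rangle+o(1).$$
It follows that
$$\Lambda\le\int V_\mu\phi^2+1-\langle\phi,A\phi\rangle\le1+(\Lambda-1)\langle\phi,A\phi\rangle.$$
So $\langle\phi,A\phi\rangle=1$ and $(\mu,\phi)$ is a maximizer. ∎

**It suffices to prove that $\phi$ is constant for every maximizer $(\mu,\phi)$.** Indeed, Jensen's inequality then gives $1\le\Lambda=\int V_\mu\le1$, and equality forces $\mu=\sigma$.

Fix a maximizer and write $V=V_\mu$. Varying $\phi$ gives $V\phi=\Lambda A\phi$. Let $\nu$ be the probability measure proportional to $V\phi^2\sigma$.

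Since $V\neq0$, the matrix $M=\int\xi\xi^Td\mu$ satisfies $0<M<1$ and $\operatorname{tr}M=1$. From now on $e$ is a unit eigenvector of $M$, and
$$Me=me,\qquad\tau=\frac m{1-m}.$$
A subscript $i$ refers to the $i$-th vector of an orthonormal eigenbasis.

Let $\Phi_t$ be the flow of the vector field $-\nabla x=x\xi-e$. It is conformal with factor $1/\ell_t$, where $\ell_t=\cosh t-x\sinh t$. In particular $D(\Phi_t\xi,\Phi_t\xi')=D/(\ell_t\ell_t')$.

**Lemma 4.** *For small $\epsilon$ there is $v_\epsilon=O(\epsilon^2)$ such that, with $g=1+\epsilon x+v_\epsilon\cdot\xi$,*
$$\tilde\mu:=(\Phi_{\epsilon\tau})_*(g\mu)\in\mathcal M,\qquad\int v_\epsilon\cdot\xi\,d\nu=-\epsilon^2\tau(1+\tau)\Big(\int x^2d\nu-m\Big)+O(\epsilon^3).$$

*Proof.* If a bounded Borel function $\gamma$ is $\mu$-orthogonal to all affine functions, then $(1+\epsilon\gamma)\mu\in\mathcal M$. Maximality gives $\int\gamma\,d\nu=0$. Hence $\nu=(1+b\cdot\xi)\mu$ for some $b\in\mathbb R^{n+1}$.

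We have $\Phi_t(\xi)=\xi+t(x\xi-e)+\frac{t^2}2\big((2x^2-1)\xi-xe\big)+O(t^3)$. Since $m=\tau(1-m)$,
$$\int\Phi_{\epsilon\tau}(\xi)(1+\epsilon x+v\cdot\xi)\,d\mu=\epsilon^2\tau(1+\tau)\int x^2\xi\,d\mu+O(\epsilon^3)+(M+O(\epsilon))v .$$
Choose $v=v_\epsilon$ to make this vanish. The last assertion follows from $\int v\cdot\xi\,d\nu=b\cdot Mv$ and $\int x^2\,b\cdot\xi\,d\mu=\int x^2d\nu-m$. ∎

Below, $\ell=\ell_{\epsilon\tau}$ and $h=1+\epsilon\eta x$, where $\eta\in\mathbb R$ is a free parameter. Note that $V_{\tilde\mu}\circ\Phi_{\epsilon\tau}=\ell^{2s}g^\theta V$.

## 3. Proof of Theorem A

Let $\mathcal L=P_{2s}-1$, so that $A=1+\alpha\mathcal L$. For $s<1$ we have the standard representation $\mathcal L\phi=\mathrm{p.v.}\!\int(\phi-\phi')K\,d\sigma'$, with $K$ a positive multiple of $|\xi-\xi'|^{-n-2s}$ (see [JLX]). Put
$$\Gamma(\phi)=\tfrac12\int(\phi-\phi')^2K\,d\sigma'\quad(s<1),\qquad\Gamma(\phi)=\tfrac4{n(n-2)}|\nabla\phi|^2\quad(s=1).$$
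For smooth $w$ and $\phi\in H^s$, symmetrization or integration by parts gives
$$\langle w\phi,\mathcal L\phi\rangle=\int w\Gamma(\phi)+\tfrac12\int\phi^2\mathcal Lw,\qquad\langle w\phi,\mathcal L(w\phi)\rangle\le\langle w^2\phi,\mathcal L\phi\rangle+\int\phi^2\Gamma(w).\tag{3.1}$$
Also $E_s(|\phi|)\le E_s(\phi_+)+E_s(\phi_-)\le E_s(\phi)$.

Thus $(\mu,|\phi|)$ is also a maximizer and $E_s(|\phi|)=E_s(\phi)$. If $|\phi|$ is constant, then so is $\phi$. We may therefore assume $\phi\ge0$ and $\|\phi\|_2=1$.

Put $a=\langle\phi,A\phi\rangle$, so that $\langle w\phi,A\phi\rangle=a\int w\,d\nu$. Define
$$X=a\int x^2d\nu,\qquad y=\int x^2\phi^2,\qquad c=\frac{1-\alpha}\theta,\qquad\omega=\frac{\alpha}{1-\theta}\cdot\frac2{n+2-2s},$$
$$Y(y)=y+\theta\omega\big((n+1)y-1\big),\qquad Z(y)=\omega\big(1+(1-2s)y\big).$$
The values of $\lambda_1(s)$ and $\lambda_2(s)$, together with $\Gamma(x)=x\mathcal Lx-\frac12\mathcal Lx^2$, give
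$$\tfrac\alpha2\mathcal Lx^2=\theta\omega\big((n+1)x^2-1\big),\qquad\alpha\Gamma(x)=\theta\omega\big(1+(1-2s)x^2\big).$$
Hence $\alpha\int\phi^2\Gamma(x)=\theta Z$, and (3.1) yields
$$X=Y+\alpha\int x^2\Gamma(\phi),\qquad a-X=1-Y+\alpha\int(1-x^2)\Gamma(\phi).\tag{3.2}$$

### Step 1. The second variation

Define $\tilde\phi$ by $\tilde\phi\circ\Phi_{\epsilon\tau}=\ell^{(n-2s)/2}h\phi$. By conformal invariance $E_s(\tilde\phi)=E_s(h\phi)$, while $\|\tilde\phi\|_2^2=\int\ell^{-2s}h^2\phi^2$. The inequality $\int V_{\tilde\mu}\tilde\phi^2\le\Lambda\langle\tilde\phi,A\tilde\phi\rangle$ and (3.1) give
$$a\int(g^\theta-1)h^2d\nu-\epsilon^2\eta^2\theta Z-(1-\alpha)\int(\ell^{-2s}-1)h^2\phi^2\le0 .$$
The left side vanishes at $\epsilon=0$, so its $\epsilon^2$ coefficient is nonpositive. We have
$$\ell^{-2s}=1+2s\epsilon\tau x+s\epsilon^2\tau^2\big((2s+1)x^2-1\big)+O(\epsilon^3).$$
By Lemma 4, for every $\eta$,
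$$-\eta^2Z+\big(2\eta-\tfrac1p\big)X-\tau(1+\tau)(X-am)-4sc\eta\tau y+sc\tau^2\big(1-(2s+1)y\big)\le0.\tag{3.3}$$

### Step 2. A consequence of $\Lambda\ge1$

We claim that
$$\tfrac23(X-am)+c\big(y+\tfrac m3\big)\le Z.\tag{3.4}$$
We use shifted test functions as in [WYY, §5]. Let $z=x/\sqrt m$, $t=1/\sqrt3$ and $w_\pm=|1\pm z|/2$. Then $\int w_\pm^2d\mu=\frac12$. For $H\in\{z+t,z-t\}$, Hölder's inequality, (1.1) and (3.1) give
$$\Lambda a\sum_\pm\int w_\pm^{2\theta}H_\pm^2d\nu\le\alpha E_s(H\phi)\le a\int H^2d\nu+\frac{\theta Z}m-(1-\alpha)\int H^2\phi^2.$$
Average over the two choices of $H$, and use $\Lambda\ge1$ and $w^{2\theta}\ge1+2\theta(1-1/w)$. This gives (3.4), provided that
$$\tfrac12\sum_H\sum_\pm H_\pm^2\big(1-1/w_\pm\big)\ge\tfrac13(z^2-1).$$
Both sides are even in $z$. After clearing denominators, the inequality reads $2z(z-1)^2\ge0$ for $z\ge t$, and $z^2(4t-2-\frac23z^2)\ge0$ for $0\le z\le t$. Both are true.

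### Step 3. The bound $y<1/4$

Since $\theta\le s/5\le1/5$, we have $0.64\le c\le0.7$ and $1\le\frac\alpha{1-\theta}\le1+\frac\theta2$. Hence $\frac2{n+2}\le\omega\le\frac{2+\theta}n\le0.22$, and
$$\tfrac{1+\theta}4\le Y(\tfrac14)\le0.327,\qquad Z(\tfrac14)\le\tfrac{5-s}{2n}\le\tfrac{1-s}4+\theta.\tag{3.5}$$
Take $\eta=3/8$ in (3.3), and use (3.4) and $X\ge Y$. We get $\Psi(y)\le0$, where
$$\Psi(y)=\big(\tfrac14+\tfrac\theta2\big)Y+\tfrac32c(1-s)\tau y+c\tau^2\Big(s+\tfrac12+\big(\tfrac32-s-2s^2\big)y\Big)-\big(\tfrac9{64}+\tfrac32\tau+\tfrac32\tau^2\big)Z .$$
This function is affine in $y$. At $y=1$,
$$\Psi(1)\ge\tfrac14+(1-s)\Big(0.96\tau+1.28\tau^2-0.44\big(\tfrac9{64}+\tfrac32\tau+\tfrac32\tau^2\big)\Big)>0 .$$
By (3.5),
$$\Psi(\tfrac14)\ge\tfrac{1+3\theta}{16}+0.24(1-s)\tau+0.08(7+6s-4s^2)\tau^2-\big(\tfrac9{64}+\tfrac32\tau+\tfrac32\tau^2\big)\big(\tfrac{1-s}4+\theta\big).$$
The right side is concave in $(s,\theta)$. At the vertices $(0,0)$, $(1,0)$, $(1,\frac15)$ of the parameter triangle it equals, respectively,
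$$\tfrac7{256}-0.135\tau+0.185\tau^2,\qquad\tfrac1{16}+0.72\tau^2,\qquad\tfrac{23}{320}-0.3\tau+0.42\tau^2 .$$
All three have negative discriminant. Thus $\Psi>0$ on $[\frac14,1]$, and so $y<\frac14$.

### Step 4. Conclusion

Put
$$y_0=\tfrac1{n+1},\quad d=\tau-\tfrac1n,\quad\varpi=\tfrac1p-\tfrac1n,\quad\eta_1=\tfrac1p-\tfrac1{2n},\quad\eta=\eta_1+\tfrac\tau2 .$$
Suppose $\phi$ is not constant, so that $\int\Gamma(\phi)>0$. Since $\tau(1+\tau)(X-am)=\tau X-\tau^2(a-X)$, (3.2) and (3.3) give
$$\Sigma(y,\tau):=-\eta^2Z+\varpi Y-4sc\eta\tau y+\tau^2\Big(1-Y+sc\big(1-(2s+1)y\big)\Big)<0.\tag{3.6}$$
We record three properties of the explicit function $\Sigma$, valid for all $\tau>0$.

(i) *$\Sigma$ is affine in $y$, and its slope $k(\tau)$ is decreasing.* Indeed, $k'(\tau)\le\big((2s-1)\omega-4sc\big)\eta<0$.

(ii) *$\Sigma(y_0,\tau)\ge d/(n+1)$.* Indeed, $Y(y_0)=y_0$, $Z(y_0)=\alpha py_0$ and $2sc=n(1-\alpha)$ give
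$$(n+1)\Sigma(y_0,\tau)=d+\big(n+sc(n-2s-2)-\tfrac{\alpha p}4\big)d^2 .$$

(iii) *$\Sigma(\frac14,\tau)>0$.* With $Y$ and $Z$ evaluated at $\frac14$,
$$\Sigma(\tfrac14,\tau)\ge(\varpi Y-\eta_1^2Z)-\eta_1(Z+sc)\tau+\big(1-Y-\tfrac14(Z+sc)\big)\tau^2 .$$
By (3.5), $Z+sc\le0.45(1+s)\le0.9$, so the leading coefficient is at least $0.448$. Next, $\eta_1^2=\frac\varpi p+\frac1{4n^2}\le\frac{49}{48}\frac\varpi p$ and $pY\ge\frac12+\theta$. Hence
$$\varpi Y-\eta_1^2Z\ge\eta_1^2\Big(\tfrac{48}{49}\big(\tfrac12+\theta\big)-\tfrac{1-s}4-\theta\Big)\ge0.235(1+s)\eta_1^2 .$$
The discriminant is negative because $0.9\cdot0.45<4\cdot0.235\cdot0.448$. This proves (iii).

Since $\Sigma(y_0,1/n)=0$, (iii) gives $k(1/n)>0$. We claim that
$$\frac d{n+1}+k(1/n)(y-y_0)<0.\tag{3.7}$$
The case $d\ge0$, $y\ge y_0$ cannot occur: (ii), (iii) and $y<\frac14$ would contradict (3.6). If $d<0$ and $y<y_0$, then (3.7) is obvious. In the remaining cases $d(y-y_0)\le0$, and (i) and (ii) show that the left side of (3.7) is at most $\Sigma(y,\tau)<0$.

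Now sum (3.7) over the eigenbasis. We have $\sum_i(y_i-y_0)=0$, and $\sum_id_i\ge0$ by convexity of $m/(1-m)$. This is a contradiction, so $\phi$ is constant. ∎

## 4. Proof of Theorem B

From the definition of $\lambda_k$,
$$r_k(s):=\frac{\lambda_k(s)}{\lambda_k(s+1)}=\frac{\gamma_s}{\gamma_s+k(k+n-1)},\qquad\gamma_s=\big(\tfrac n2+s\big)\big(\tfrac n2-s-1\big).\tag{4.1}$$
Since $\gamma_{s-1}=\gamma_s+2s$, we have $r_k(s)\le r_k(s-1)$. By convexity,
$$\frac{A_k}{\lambda_k(s)}=\frac\alpha{1-(1-\alpha)r_k(s)}\le\alpha+(1-\alpha)r_k(s-1).$$
This proves the second inequality of (1.5).

By (2.1), $\alpha A^{-1}$ has the kernel $(1-\kappa D)G_s$, where $\kappa=\frac{(1-\alpha)(1+\theta)}{2\theta}$. The inequalities $1-e^{-t}\ge\frac t{1+t}$ and $2^\theta<1+\theta$ give
$$\tfrac12\log2\le\kappa<\tfrac12 .$$
In particular, the kernel is strictly positive. By duality, for $\tilde\mu\in\mathcal M$ and $\tilde f$ vanishing where $V_{\tilde\mu}$ does,
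$$\langle\tilde f,A^{-1}\tilde f\rangle\le\Lambda\int\tilde f^2/V_{\tilde\mu}.\tag{4.2}$$
Equality holds for $\mu$ and $f=V\phi$. Comparison with $|f|$ shows that $f$ has one sign. We may thus assume $f\ge0$, $\phi\ge0$ and $\int V\phi^2=1$.

Write $[F]=\iint Fff'G_s$ and $a=\alpha\Lambda\ge\alpha$, and abbreviate $I_t=I_t(f)$. The equation $A^{-1}f=\Lambda\phi$ gives $[w(\xi)(1-\kappa D)]=a\int w\,d\nu$. Define
$$R=\kappa[D],\quad N=\kappa[Dx^2],\quad L=\kappa[Dxx'],\quad Z=\tfrac12[(x-x')^2],\quad X=a\int x^2d\nu .$$
Then $a+R=I_s$ and $X+N=[x^2]$. Also $0\le L\le N$, because $DG_s$ is positive and positive definite. Finally put
$$\tilde Z=Z-N+L=\tfrac12[(x-x')^2(1-\kappa D)].$$

### Step 1. Three inequalities

Apply (4.2) to the measure of Lemma 4, with $\tilde f\circ\Phi_{\epsilon\tau}=\ell^{(n+2s)/2}hf$. This gives
$$\Big[hh'\Big(1-\frac{\kappa D}{\ell\ell'}\Big)\Big]\le a\int h^2g^{-\theta}d\nu ,$$
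with equality at $\epsilon=0$. We have $[hh'(1-\kappa D)]=a\int h^2d\nu-\epsilon^2\eta^2\tilde Z$ and
$$\frac1{\ell\ell'}=1+\epsilon\tau(x+x')+\epsilon^2\tau^2(x^2+x'^2+xx'-1)+O(\epsilon^3).$$
The $\epsilon^2$ coefficient gives, for every $\eta$,
$$-\eta^2\tilde Z+\big(2\eta-\tfrac1q\big)\theta X-\theta\tau(1+\tau)(X-am)-2\eta\tau(N+L)+\tau^2(R-2N-L)\le0.\tag{4.3}$$

Next, $I_s(xf)=X+N-Z$. Lemma 2 and $a\ge\alpha$ therefore give
$$2N+\theta(X-am)\le2Z.\tag{4.4}$$

Finally, let $\varrho=\frac n2-s-2>0$ and $\mathcal X=\nabla x\cdot\nabla-\varrho x$. Using $\nabla x\cdot\nabla_\xi D=x-x'-xD$, one finds
$$\mathcal X_\xi\mathcal X_{\xi'}D^{-\varrho}=\varrho D^{-\varrho-2}\big(D(1-xx')-(\varrho+1)(x-x')^2\big).$$
The kernel $D^{-\varrho}$ is a positive multiple of $G_{s+2}$, so it is positive definite. Its derivatives up to order two are integrable. By integration by parts, the right side is a positive semidefinite kernel on smooth functions. As it is $O(G_s)$, the same holds on $L^q$. Hence
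$$\kappa(n-2s-2)Z\le R-L.\tag{4.5}$$

### Step 2. The eigenvalues of $M$ are small

Take $\eta=\frac12$ in (4.3) and insert (4.4):
$$\tau^2(R-L)+\tau(N-L)+\frac{\theta X}p\le\tfrac14\tilde Z+2\tau(1+\tau)Z .$$
Since $\tilde Z\le Z$, $Z>0$ and $n-2s\ge100$, inequality (4.5) gives
$$49\log2\le\frac1{4\tau^2}+\frac2\tau+2=\frac14\Big(\frac1m+3\Big)^2-2 .$$
Therefore $m<\bar\delta:=0.1112$.

Put $m_0=\frac1{n+1}$ and $\delta_i=m_i-m_0$. Then $|\delta_i|\le\bar\delta$ and $\sum_i\delta_i=0$. Write $|\delta|^2=\sum_i\delta_i^2$.

### Step 3. Summing the second variations

Let $\eta_0=\frac{n+2s}{2(n+1)}$, so that $q\eta_0=1-m_0$. Take $\eta=\eta_0/(1-m_i)$ in (4.3), multiply by $(1-m_i)^2$, and sum over $i$. Expanding in $\delta_i$ gives the exact inequality
$$\sum_iC_i-\theta\sum_i\delta_iT_i+\sum_i\delta_i^2B_i\le0,\tag{4.6}$$
where
$$\begin{aligned}
C&=-\eta_0^2\tilde Z+(q\eta_0^2-m_0)\theta X-2\eta_0m_0(N+L)+m_0^2(a\theta+R-2N-L),\\
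\theta T&=\theta X+(2\eta_0+4m_0)N+(2\eta_0+2m_0)L,\\
B&=a\theta+R-2N-L-\theta X/q .
\end{aligned}$$

*The terms $B_i$.* By (4.5), (2.1) and (4.1), $Z\le[D]/98\le\theta I_s/49$. With (4.4) this gives
$$B\ge\theta I_s-\tfrac32(2N+\theta X)\ge\theta I_s\big(1-\tfrac32\bar\delta-\tfrac3{49}\big)\ge0.77\,\theta I_s.\tag{4.7}$$

*The terms $C_i$.* We have
$$\sum X_i=I_s-R,\quad\sum N_i=R,\quad\sum L_i=R-\kappa[D^2],\quad\sum\tilde Z_i=[D]-\kappa[D^2].$$
By (2.1), $[D]=q\theta I_{s+1}$, $R=(1-\alpha)I_{s+1}$ and $\kappa[D^2]=(1-\alpha)\frac{4(s+1)}{n+2s+2}I_{s+2}$. Substituting,
$$(n+1)^2\sum_iC_i=s(n+2s)(I_s-I_{s+1})-(1-\alpha)(s+1)(n+2s+2)(I_{s+1}-I_{s+2}).$$

Put $J=I_s-I_{s+1}$. By (4.1), $J\ge0$, with equality only for constant $f$. Let $u_k=k+\frac n2+s$ and $v_k=k+\frac n2-s$. In degree $k\ge1$, the multiplier of $(n+2s+2)(I_{s+1}-I_{s+2})$ divided by that of $(n+2s)J$ is
$$\frac{(u_0+1)(v_0-1)}{(u_k+1)(v_k-2)}\le1 .$$
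Using also $\alpha(1+\theta)\ge1$, $(1-\alpha)(1+\theta)\le\theta$ and $n\ge101$, we get
$$\sum_iC_i\ge\frac{(n+2s)(\alpha s-1+\alpha)}{(n+1)^2}J\ge\frac{n(n-2)}{2(n+1)^2}\,\theta J\ge0.48\,\theta J.\tag{4.8}$$

### Step 4. The terms $T_i$

With $c=(1-\alpha)/\theta\le\log2$, we have
$$T=\langle x^2f,P_{2s}^{-1}f\rangle+c_1\langle x^2f,P_{2s+2}^{-1}f\rangle+c_2\langle xf,P_{2s+2}^{-1}(xf)\rangle,$$
where $c_1=c(2\eta_0+4m_0-\theta)>0$ and $c_2=c(2\eta_0+2m_0)>0$.

The function $\log\frac{4+2\theta}{4-\theta}-\theta\log2$ is concave on $[0,1]$ and vanishes at both ends. Its nonnegativity says that $c(2+\theta)\le\frac32$. Hence
$$c_1+c_2=c\Big(2+\theta+\frac{4-2\theta}{n+1}\Big)\le1.53 .$$

Expand $f=\sum f_k$ in spherical harmonics. The function $xf_k$ has components of degrees $k\pm1$ only. Let $d_k^\pm$ be their squared norms. The identity
$$\langle xf_k,-\Delta(xf_k)\rangle=k(k+n-1)\|xf_k\|_2^2+\int(1-x^2)f_k^2$$
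gives
$$(2k+n+1)d_k^+=(2k+n-3)d_k^-+\|f_k\|_2^2.\tag{4.9}$$
Since $\sum_i(d_{k,i}^++d_{k,i}^-)=\|f_k\|_2^2$, it follows that $\sum_id_{k,i}^-=\frac k{2k+n-1}\|f_k\|_2^2$. Also $|\langle xf_k,xf_{k+2}\rangle|\le(d_k^+d_{k+2}^-)^{1/2}$.

Let $w_k=1/\lambda_k(s)$ and $\tilde w_k=1/\lambda_k(s+1)$. Expanding $T$ and using (4.9), we get
$$T=T_*+\sum_{k\ge1}\mathsf p_kd_k^-+\sum_{k\ge0}\mathsf q_k\langle xf_k,xf_{k+2}\rangle .$$
Here $T_*$ does not depend on $e$, and
$$0\le\mathsf p_k\le2w_k+2c_1\tilde w_k+c_2(\tilde w_{k-1}+\tilde w_{k+1}),$$
$$\mathsf q_k=w_k+w_{k+2}+c_1(\tilde w_k+\tilde w_{k+2})+2c_2\tilde w_{k+1}.$$

Define
$$H_k=\frac{(2k+n-1)(k+n-1)}{u_k(v_k-1)}\,w_k=\frac{(2k+n-1)(k+n-1)}{u_0(v_0-1)}\,\tilde w_k .$$
By (4.1), $J=\sum_{i,k}H_kd_{k,i}^-$. We have $w_{k+1}/w_k=v_k/u_k$, $u_k+v_k=2k+n$, $v_k\ge50$ and $u_k\le k+n-50$. These give
$$w_{k-1}+w_k\le H_k,\quad(w_k+w_{k+1})^2\le H_kH_{k+2},\quad4\tilde w_k\le H_k,\quad\frac{H_k}{2k+n-1}\le\frac2{49}w_k .$$
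Moreover $\tilde w_k\le w_k$, the sequence $w_k$ decreases, and $\tilde w_{k+1}^2\le\tilde w_k\tilde w_{k+2}$. Consequently
$$\mathsf p_k\le K_1H_k,\qquad\mathsf q_k\le K_2\sqrt{H_kH_{k+2}},$$
where $K_1=1+\frac{c_1}2+c_2$ and $K_2=1+c_1+\frac{c_2}2$. Note that $K_1+K_2\le4.295$ and $K_2\le2.53$.

By (4.9),
$$\sum_{i,k}\delta_i^2H_kd_{k,i}^+\le\bar\delta^2J+\tfrac2{49}|\delta|^2I_s.$$
Since $\sum\delta_i=0$, the term $T_*$ drops out, and Cauchy–Schwarz gives
$$\begin{aligned}
\sum_i\delta_iT_i&\le K_1\bar\delta J+K_2\sqrt{\big(\bar\delta^2J+\tfrac2{49}|\delta|^2I_s\big)J}\\
&\le(K_1+K_2)\bar\delta J+\frac{K_2}{49\bar\delta}|\delta|^2I_s\ \le\ 0.478\,J+0.47\,|\delta|^2I_s .
\end{aligned}$$

Insert this bound, (4.7) and (4.8) into (4.6). We obtain
$$0.002\,J+0.3\,|\delta|^2I_s\le0.$$
So $J=0$. Hence $f$ and $\phi=\Lambda^{-1}A^{-1}f$ are constant. ∎

## 5. Proof of Proposition 1

Constants show that $1-\alpha$ is optimal once $\alpha$ is fixed.

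Let $U_t=\ell_t^{-(n-2s)/2}$, so that $\|U_t\|_p=E_s(U_t)=1$. Write $\int xU_t^p=1-\varepsilon_t$. As $t\to\infty$,
$$U_t^2\asymp\Big(\frac{e^{-t}}{e^{-2t}+1-x}\Big)^{n-2s}.$$
Hence $U_t\rightharpoonup0$ in $H^s$, and
$$\varepsilon_t\to0,\qquad\varepsilon_t\gtrsim e^{-2t},\qquad\|U_t\|_2^2=O\big(te^{-t\min(2s,\,n-2s)}\big).\tag{5.1}$$

Fix $t>0$ and let $T\to\infty$. Then $\int x(U_t+\gamma U_{-T})^p\to1-\varepsilon_t-\gamma^p$, locally uniformly in $\gamma\geq 0$. By axial symmetry and the intermediate value theorem, there are $\gamma_T\to(1-\varepsilon_t)^{1/p}$ such that $(U_t+\gamma_TU_{-T})^p$ is balanced.

Suppose $\|u\|_p^2\le\alpha'E_s(u)+CE_{s'}(u)$ whenever $|u|^p$ is balanced, where $s'<s$. Letting $T\to\infty$ gives
$$(2-\varepsilon_t)^{1-\theta}\le\alpha'\big(1+(1-\varepsilon_t)^{1-\theta}\big)+CE_{s'}(U_t).$$
Letting $t\to\infty$ yields $\alpha'\ge\alpha$. If $\alpha'=\alpha$ and $s'=0$, Taylor expansion yields $\varepsilon_t^2=O(\|U_t\|_2^2)$. This contradicts (5.1) when $2<s<n/2-2$.

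For (1.3) with second coefficient $C$, take $\phi=U_t$ and $V=\big(U_t^p+\frac{1-\varepsilon_t}{1-\varepsilon_T}U_{-T}^p\big)^\theta$. Letting $T\to\infty$ gives
$$1\le(2-\varepsilon_t)^\theta(\alpha+C\|U_t\|_2^2),$$
so $\varepsilon_t=O(\|U_t\|_2^2)$. This contradicts (5.1) when $1<s<n/2-1$. ∎

## 6. Proof of Theorem C

Put $\beta=\frac{4\alpha}{n(n-2)}$ and $E=E_1$. The left side in Theorem C is
$$\mathcal D(u)=\|u\|_2^2+\beta\|\nabla u\|_2^2-\|u\|_p^2.$$
We use the following result [WYY, Theorem 1.2 and Proposition 7.1].

> Among $0\le u\in H^1$ and countable families of atoms with $u^p\sigma+\sum_l\rho_l\delta_{\zeta_l}\in\mathcal M$, the minimum of $\|u\|_2^2+\beta\|\nabla u\|_2^2+\alpha\sum_l\rho_l^{2/p}$ is $1$. Every minimizer has $u=1$ or $u=0$.

Suppose Theorem C fails. Then there are $u_j\ge0$ with $u_j^p\sigma\in\mathcal M$ and
$$\mathcal D(u_j)<\tfrac1j\min\{\|u_j\|_2^2,\|\nabla u_j\|_2^2\}.$$
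By concentration-compactness [Li], a subsequential weak limit together with its atoms is such a minimizer. So $u_j\rightharpoonup1$ or $u_j\rightharpoonup0$. We drop the index $j$.

**Case 1: $u\rightharpoonup1$.** Then $\|u\|_2\to1$, so $\|\nabla u\|_2\to0$. After rescaling, write $u=1+w$ with $\int w=0$.

The constraint gives $\int\xi w=O(\|w\|_p^2)$. Hence $\|w\|_2^2\le\big(\frac1{2(n+1)}+o(1)\big)\|\nabla w\|_2^2$. Since $\|1+w\|_p^2=1+(p-1)\|w\|_2^2+o(\|w\|_p^2)$,
$$\mathcal D(u)\ge(p-2)\Big(\frac\alpha n-\frac1{2(n+1)}-o(1)\Big)\|\nabla w\|_2^2 .$$
As $\alpha>\frac12$, this is a contradiction.

**Case 2: $u\rightharpoonup0$.** Put $r=\|u\|_2^2\to0$ and $\mu=u^p\sigma$. Then
$$\alpha E(u)+(1-\alpha)r\le1+o(r).\tag{6.1}$$
Whenever $\sum\chi_l^2=1$, we have the localization formula
$$\alpha\sum_lE(\chi_lu)=\alpha E(u)+\beta\int u^2\sum_l|\nabla\chi_l|^2.\tag{6.2}$$

*(a) Concentration near an axis.* We average over directions, as in [WYY, §6]. For a unit vector $v$, put $x_v=v\cdot\xi$ and $l_v=\int|x_v|\,d\mu=2\int(x_v)_\pm d\mu$. Hölder's inequality and (1.1), applied to $(x_v)_\pm u$, give
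$$\Big(\int x_v^2d\mu\Big)^{1+\theta}\le l_v^\theta\int|x_v|^{2+\theta}d\mu\le\alpha\,l_v^{2\theta}E(x_vu).$$
Take the $(1+\theta)$-th root and average over $v$. Hölder's inequality, (6.2) with $\chi_l=\xi_l$, and (6.1) yield
$$1\le\Big((n+1)\int l_v^2\,d\sigma(v)\Big)^\theta\big(1+O(r)\big).$$
With $t=\xi\cdot\xi'$, convexity in $t^2$ gives
$$(n+1)\int|v\cdot\xi||v\cdot\xi'|\,d\sigma(v)=\tfrac2\pi\big(\sqrt{1-t^2}+t\arcsin t\big)\le1-\big(1-\tfrac2\pi\big)(1-t^2).$$
Integrating against $\mu\otimes\mu$ shows that $1-\operatorname{tr}M^2=O(r)$, where $M=\int\xi\xi^Td\mu$.

Let $e$ be an eigenvector for the largest eigenvalue of $M$, and let $x=e\cdot\xi$. Then $\int(1-x^2)\,d\mu=O(r)$. Since $\int x\,d\mu=0$, every fixed Lipschitz function $F$ satisfies
$$\int F(x)\,d\mu=\tfrac12\big(F(1)+F(-1)\big)+O(r).\tag{6.3}$$

*(b) The mass away from the poles.* Fix a small $\delta>0$. Choose smooth functions $\chi_0,\chi_\pm$ of $x$ whose squares sum to $1$, with $\chi_\pm(\pm1)=1$ and $\chi_0=1$ on $\{|x|\le\cos\delta\}$. By (1.1) and (6.1)–(6.3),
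$$\|\chi_0u\|_p^2\le E(u)+O(r)-2\big(\tfrac12+O(r)\big)^{1-\theta}\le Cr .$$
Hence $\mu\{|x|\le\cos\delta\}=O(r^{p/2})=o(r)$.

*(c) Splitting the two poles.* Since $2^{2/n}-1>\frac1{n(n-2)}$, we can fix $k>\frac12$ with $\beta k^2<1-\alpha$. For small $\delta$ there is a smooth $\psi:[0,\pi]\to[0,\frac\pi2]$ with $|\psi'|\le k$, equal to $0$ on $[0,\delta]$ and to $\frac\pi2$ on $[\pi-\delta,\pi]$. Put
$$\zeta_+=\cos\psi(\arccos x),\qquad\zeta_-=\sin\psi(\arccos x).$$
By (6.3) and (b), $\int\zeta_\pm^pd\mu=\frac12+\varepsilon_\pm$, where $\varepsilon_\pm=O(r)$ and $\varepsilon_++\varepsilon_-=o(r)$. Then (6.2) and (1.1) give
$$\alpha E(u)+\beta k^2r\ge\alpha\sum_\pm\big(\tfrac12+\varepsilon_\pm\big)^{1-\theta}=1+o(r).$$
This contradicts (6.1). ∎
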